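\documentclass[10pt,conference]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\ep}{\epsilon}
\newcommand{\CSI}{C_{\mathtt{SI}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Secret Key Capacity of a Multipleaccess Channel Equals Its Symmetric Feedback Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The terminals of a secure multipleaccess channel (MAC) wish to agree on a secret key (SK), and may communicate publicly and interactively between transmissions. We prove that for every discrete memoryless MAC, with any number of inputs, the SK capacity equals the largest symmetric rate $R_f^*$ in the feedback capacity region. Tyagi and Watanabe had obtained this equality for symmetric MACs, and only when either the communication of the input terminals is restricted or the MAC lies in Willems class. We also characterize the SK capacity of every subset of the terminals, the others being helpers. In all cases the capacity is attained with no public communication from the input terminals. This last property persists for channels with several outputs, when all the terminals seek the key.
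\end{abstract}

\section{Introduction}

Can the terminals of a secure {\it multipleaccess channel} (MAC), given unrestricted public communication, generate a {\it secret key} (SK) faster than the senders can deliver messages with perfect feedback? We show that the two rates are always the same. That is, the SK capacity $C$ equals
\begin{align}
R_f^*=\max\{R:(R,\ldots,R)\in\mathcal C_{\mathtt{MACFB}}\},
\label{e.Rf}
\end{align}
where $\mathcal C_{\mathtt{MACFB}}$ is the feedback capacity region under the average error criterion.

The problem is due to Csisz\'ar and Narayan \cite{CN13}. They proved $C\ge R^*$, the largest symmetric rate without feedback, and $C\le R_f^*$ for MACs in Willems class \cite{Wil82}. The work closest to ours is that of Tyagi and Watanabe \cite{TW13}. They showed that $R_f^*$ is an upper bound if the input terminals do not communicate between transmissions, and that it is achievable if the MAC is symmetric in its inputs. This determined $C$ for symmetric MACs in Willems class, such as the adder MAC. Subsequently, Gohari and Kramer \cite{GK} used dependence balance \cite{HW89} to derive upper bounds for a family of models that includes this one. To our knowledge, neither $C\le R_f^*$ nor $C\ge R_f^*$ was known for a general MAC.

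The difficulty in the converse is that an SK protocol lets the senders confer free of charge, while a feedback code does not. We overcome it by having an optimal feedback code carry their conference. Suppose that each sender holds $\ell$ random bits, and that the protocol yields $n\rho$ key bits from $n$ transmissions. We show that, amortized over many runs, $\ell-n\rho$ bits per sender suffice both to run the protocol and to disclose all $\ell$ bits to the receiver. Sending these bits over the MAC itself takes $(\ell-n\rho)/R_f^*$ further transmissions. The result is again a feedback code, so
\begin{align*}
R_f^*\ \ge\ \frac{\ell}{n+(\ell-n\rho)/R_f^*},
\end{align*}
which says exactly that $\rho\le R_f^*$.

For achievability we start from the scheme of \cite{TW13}, in which the receiver publishes a Slepian--Wolf description of each output. There, symmetry ensures that all the senders need descriptions of the same length at every time. We instead run many copies of the code at different stages and describe their outputs jointly. Only the total length needed by each sender then matters.

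Some of these devices have precedents. Running many copies of a code in parallel in order to replace one link by another is the stacking argument of \cite{KEM}. Reusing a feedback code to send what an earlier block left unresolved is in the spirit of \cite{Ahl73,CL81}. Key generation through omniscience is from \cite{CN04}.

Section \ref{s.results} states the problem and the results. Sections \ref{s.tools} and \ref{s.announce} develop the tools, and Sections \ref{s.upper} and \ref{s.lower} prove the upper and lower bounds. Section \ref{s.discussion} discusses the method and what remains open.

\section{Problem Formulation and Main Results}\label{s.results}

We use the model of \cite{CN13}. The set $\cM$ of $m$ terminals consists of input terminals $\cI=\{1,\ldots,k\}$ and output terminals $\cO$. A discrete memoryless channel $W:\cX_1\times\cdots\times\cX_k\to\cY$ with finite alphabets connects them, where $\cY=\prod_{o\in\cO}\cY_o$ and terminal $o$ sees the $o$th component of the output $Y$. A MAC is the case $\cO=\{0\}$. Logarithms are to the base $2$.

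The terminals hold mutually independent random variables (rvs) $U_v$, $v\in\cM$. A {\it protocol} is a fixed finite sequence of steps of two kinds. In a {\it transmission}, each $i\in\cI$ chooses an input as a function of $U_i$ and the communication so far, and $W$ is used once. In a {\it communication} step, a designated terminal publishes a finite-valued function of all that it has observed so far. Let $n$ be the number of transmissions and $\bF=(F_1,F_2,\ldots)$ the list of public messages. Write
\begin{align*}
T_i=U_i\ \ (i\in\cI),\qquad T_o=(U_o,Y_o^n)\ \ (o\in\cO),
\end{align*}
and $T=(T_v)_{v\in\cM}$. Note that $\bF$ is a function of $T$.

Let $A\subseteq\cM$ with $|A|\ge2$ be the set of terminals that seek the key. The others are {\it helpers}. An rv $K$ with finite range $\cK$ is an $\ep$-SK for $A$ if there are $\cK$-valued estimates $K_a=K_a(T_a,\bF)$ such that
\begin{align}
\mathrm P(K_a=K\text{ for all }a\in A)&\ge1-\ep,\label{e.rec}\\
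s_{in}(K;\bF):=\log|\cK|-H(K\mid\bF)&\le\ep.\label{e.sec}
\end{align}

\begin{definition}
The SK capacity $C(A)$ is the supremum of the rates $R$ such that, for every $\ep>0$ and all large $n$, some protocol with $n$ transmissions yields an $\ep$-SK for $A$ with $\log|\cK|\ge nR$. The capacity with {\it silent inputs}, $\CSI(A)$, is defined likewise using protocols in which no input terminal ever communicates. We omit $A$ when $A=\cM$.
\end{definition}

Our upper bounds hold even if \eqref{e.sec} is weakened to $s_{in}(K;\bF)\le n\ep$. The capacity $C_{\mathtt{NIC}}$ of \cite{TW13}, which allows the input terminals to communicate only before the first transmission and after the last, satisfies $\CSI\le C_{\mathtt{NIC}}\le C$.

Next we define the matching transmission problem for a MAC. Let $B=A\setminus\{0\}$.

\begin{definition}
In a {\it feedback code for $A$} of length $n$ and rate $R$, the terminals $i\in B$ hold independent uniform messages $M_i$ of $\lceil nR\rceil$ bits and send $X_{it}=X_{it}(M_i,Y^{t-1})$. Every other input terminal sends a function of $Y^{t-1}$. Each $a\in A$ must decode $M_B=(M_i)_{i\in B}$ from $(M_a,Y^n)$, where $M_0$ is a constant. Let $R_f^*(A)$ be the supremum of the rates for which the average error probability can be made to vanish as $n\to\infty$.
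\end{definition}

If $0\in A$, this is the largest $R$ such that the vector with entries $R$ on $B$ and $0$ elsewhere lies in $\mathcal C_{\mathtt{MACFB}}$. In particular, $R_f^*(\cM)=R_f^*$. If $0\notin A$, it is the largest symmetric rate at which the terminals of $A$ can exchange messages when all of them observe $Y$.

Our main result follows.

\begin{theorem}\label{t.main}
For every MAC and every $A\subseteq\cM$ with $|A|\ge2$,
\begin{align*}
C(A)=\CSI(A)=R_f^*(A).
\end{align*}
In particular, $C=C_{\mathtt{NIC}}=R_f^*$.
\end{theorem}

In the protocol that attains this rate, the helpers among the input terminals send fixed sequences. The key is therefore concealed from them as well.

\begin{corollary*}
For a MAC with two inputs, the following hold.
\begin{enumerate}
\item Source emulation, in which the channel inputs do not depend on past outputs, attains $C$ if and only if $R_f^*=R^*$.
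\item If $W$ is in Willems class, i.e., one input is a function of the other input and the output, then
\begin{align*}
C=\max\min\big\{&I(X_1\wedge Y\mid X_2,Q),\\
&I(X_2\wedge Y\mid X_1,Q),\\
&\tfrac12I(X_1,X_2\wedge Y)\big\},
\end{align*}
with the maximum over $\mathrm P_Q\mathrm P_{X_1|Q}\mathrm P_{X_2|Q}W$.
\item $C(\{1,2\})$ is the largest symmetric rate of the two-way channel with common output defined by $W$.
\end{enumerate}
\end{corollary*}

\noindent The first part uses the fact that the best rate of source emulation is $R^*$ \cite{TW13}. The second uses the fact that, for this class, the region of \cite{CL81} is the feedback capacity region \cite{Wil82}. The third is the case $A=\{1,2\}$ of the theorem.

For a channel with one input and several outputs, the input terminal need not communicate \cite{CN08}. When all the terminals seek the key, we extend this to any number of inputs.

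\begin{theorem}\label{t.multi}
For every channel with any number of input and output terminals, $C=\CSI$.
\end{theorem}

\section{Basic Bounds and Coding Tools}\label{s.tools}

This section applies to any number of outputs.

\subsection{The communication of an input terminal}

In bounding $C(A)$ from above, we may assume that every $U_v$ is uniform on $\{0,1\}^\ell$ for some $\ell$. Indeed, $U_v$ only selects one of finitely many deterministic strategies. Approximating the law of this choice by a dyadic one changes the left sides of \eqref{e.rec} and \eqref{e.sec} by arbitrarily little.

Put $\nu=\ep\log|\cK|+1$. By Fano's inequality, $H(K\mid K_a)\le\nu$ for all $a\in A$. If $\log|\cK|\ge nR$, $s_{in}(K;\bF)\le n\ep$ and $\alpha\ep<1$, then
\begin{align}
H(K\mid\bF)-\alpha\nu\ge n\big[(1-\alpha\ep)R-\ep\big]-\alpha.
\label{e.limit}
\end{align}
So, to prove $C(A)\le\bar R$, it is enough to bound the left side by $n\bar R$ for every protocol and some constant $\alpha>0$.

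For $v\in\cM$, define
\begin{align*}
c_v=\sum_{l:\ F_l\text{ is sent by }v}H(F_l\mid F^{l-1}),
\end{align*}
so that $\sum_vc_v=H(\bF)$. Call input $i$ {\it effective} if $W(y\mid x_1,\ldots,x_k)$ depends on $x_i$.

\begin{lemma}\label{l.input}
For every input terminal $i\in A$ and every $K$ satisfying \eqref{e.rec},
\begin{align}
c_i+H(U_i\mid K,\bF)\le\ell-H(K\mid\bF)+\nu.
\label{e.input}
\end{align}
If some input $i\in A$ is not effective, then $C(A)=0$.
\end{lemma}

\begin{proof}
A message $F_l$ sent by $i$ is a function of $(U_i,F^{l-1})$. Hence
\begin{align}
c_i\le\sum_lI(U_i\wedge F_l\mid F^{l-1})=I(U_i\wedge\bF).
\label{e.ci}
\end{align}
Since $K_i$ is a function of $(U_i,\bF)$, we also have $I(U_i\wedge K\mid\bF)\ge H(K\mid\bF)-\nu$. These two bounds give \eqref{e.input}, because
\begin{align*}
\ell=I(U_i\wedge\bF)+I(U_i\wedge K\mid\bF)+H(U_i\mid K,\bF).
\end{align*}

Now suppose $i$ is not effective, and let $T_{-i}=(T_v)_{v\ne i}$. Expand $I(U_i\wedge T_{-i},\bF)$ by the chain rule, taking first $(U_v)_{v\ne i}$ and then the outcomes of the steps in order. The first term is zero. A transmission contributes zero, since the conditioning determines all the inputs on which $W$ depends. So does a message of another terminal. A message $F_l$ of $i$ contributes at most $H(F_l\mid F^{l-1})$. The total is thus at most $c_i$, and \eqref{e.ci} gives $I(U_i\wedge T_{-i}\mid\bF)=0$. For $a\in A\setminus\{i\}$ we obtain
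\begin{align*}
H(K\mid\bF)-2\nu\le I(K_i\wedge K_a\mid\bF)=0,
\end{align*}
and \eqref{e.limit} gives $C(A)=0$.
\end{proof}

\subsection{From a protocol with silent inputs to a key}

We use two standard facts about $N$ i.i.d.\ copies of finite-valued rvs.

{\it Slepian--Wolf coding} \cite{SW73,CK11}. Given $X,V_1,\ldots,V_d$ and $\delta>0$, there is a function of $X^N$ with $\lceil N(\max_aH(X\mid V_a)+\delta)\rceil$ bits from which an observer of any one $V_a^N$ recovers $X^N$, with error probability vanishing as $N\to\infty$. We call this function an {\it index} of $X^N$.

{\it Key extraction} \cite[Lemma 1 and App.~B]{CN04}, \cite[Ch.~17]{CK11}. Let $G$ be a function of $X^N$ with at most $Nr$ bits, and let $0<R<H(X)-r$. For large $N$ there is a function $K$ of $X^N$ with $\log|\cK|\ge NR$ and $s_{in}(K;G)\to0$.

\begin{lemma}\label{l.extract}
Consider a protocol with silent inputs, finite-valued $U_v$, $n$ transmissions and $p$ bits of communication. Then
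\begin{align*}
n\CSI(A)\ge H(T)-p-\sum_{v\in\cM}\max_{a\in A}H(T_v\mid T_a,\bF).
\end{align*}
\end{lemma}

\begin{proof}
Run the protocol $N$ times independently. Let each terminal $v$ then publish an index of $T_v^N$ of rate $\max_{a\in A}H(T_v\mid T_a,\bF)+\delta$, so that every $a\in A$ recovers $T^N$. All the communication is a function of $T^N$. Key extraction therefore gives an $\ep_N$-SK, with $\ep_N\to0$, whose length per run is as close to the stated bound as we wish.

It remains to remove the indices $G=(G_i)_{i\in\cI}$ of the input terminals. We do so by fixing their value, as is done for the initial communication in \cite{TW13}. The error probability and $s_{in}$ are averages of their nonnegative conditional versions given $G=g$. By Markov's inequality, some $g$ makes both at most $3\ep_N$. Each $G_i$ is a function of $U_i^N$ alone, so conditioning on $G=g$ keeps the local rvs independent and leaves the channel unchanged. Let each input terminal draw its local rv from its conditional law. Then $G$ need not be sent.
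\end{proof}

\subsection{Staggered execution}\label{s.stagger}

Consider a procedure with $J$ steps. A {\it batch} is a set of $N$ independent copies of it that perform each step together. In a {\it staggered execution}, $L$ batches run over $L+J-1$ {\it frames}, and batch $\beta$ performs step $j$ in frame $\beta+j-1$. Thus a frame contains each step at most once, and its steps belong to different batches. Whatever a batch needs for its next step was produced in earlier frames.

Our constructions involve a number of decoding operations that does not depend on $N$. The {\it ideal run} is the one in which each of them returns the correct value. The actual run can be coupled with the ideal run so that they agree until the first failure. Hence, if each operation fails with vanishing probability in the ideal run, the two runs agree with probability tending to $1$ as $N\to\infty$. In that case the entropies of rvs with $O(N)$ bits differ by $o(N)$ between the runs.

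We always let $N\to\infty$ first, with the other parameters fixed. The lengths of our constructions grow in bounded increments with $N$, so intermediate lengths are reached by adding a bounded number of dummy transmissions.

\section{Maximum Symmetric Rate for MAC with Announcements}\label{s.announce}

Let $W$ be a MAC. Call a feedback code for $A$ {\it plain} if the input terminals outside $B$ send fixed sequences. Let $R_p^*(A)\le R_f^*(A)$ be the supremum of the rates achievable by plain codes. If every $i\in B$ is effective, then $R_p^*(A)>0$: the senders can take turns, each using a point-to-point channel of positive capacity obtained by fixing the other inputs.

We now give the senders a noiseless broadcast channel and charge them for its use. An {\it assisted scheme} has a finite-valued rv $S$ and strings $M_i$, $i\in B$, uniform on $\{0,1\}^\ell$, all mutually independent. It has $J$ steps with finite-valued outcomes $Z_1,\ldots,Z_J$, and we write $Z^j=(S,Z_1,\ldots,Z_j)$. Step $j$ is one of the following.
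\begin{itemize}
\item A {\it transmission}. Input $i\in B$ is a function of $(M_i,Z^{j-1})$, every other input is a function of $Z^{j-1}$, and $Z_j$ is the channel output.
\item An {\it announcement} by a designated $i\in B$. Here $Z_j$ is a function of $(M_i,Z^{j-1})$.
\end{itemize}
Let $n\ge1$ be the number of transmissions. With $M_0$ constant, put
\begin{align*}
e_i&=\sum_{j:\ Z_j\text{ is announced by }i}H(Z_j\mid Z^{j-1}),\\
b_i&=\max_{a\in A}H(M_i\mid M_a,Z^J).
\end{align*}
The {\it net rate} of the scheme is
\begin{align*}
\rho=\frac1n\min_{i\in B}\,(\ell-e_i-b_i).
\end{align*}

\begin{theorem}\label{t.announce}
If every $i\in B$ is effective, then every assisted scheme has $\rho\le R_p^*(A)$.
\end{theorem}

\begin{proof}
Put $q=\ell-n\rho$, so that $0\le e_i+b_i\le q$ for all $i\in B$. Fix $0<R<R_p^*(A)$ and $\delta>0$. We build a plain code, at first allowing the terminals in $A$ to share common randomness.

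Append to the scheme a step $J+1$ in which the strings $M_i$ are disclosed, and execute it in staggered form over $L+J$ frames. The message of $i\in B$ consists of its strings $M_i$ in all $LN$ copies. The copies of $S$ are part of the common randomness. We maintain the property that, when a frame begins, every terminal in $A$ knows the outcomes of all the earlier steps.

{\it Transmissions.} Suppose that a batch is due to perform a transmission step $j$. Let $\Xi$ be the set of tuples of inputs outside $B$, a singleton if there are none. Each copy calls for a tuple $\xi\in\Xi$ that is a function of its $Z^{j-1}$. Let $P_j$ be the law of this tuple. For every $\xi$, reserve $\lceil N(P_j(\xi)+\delta)\rceil$ channel uses in which the terminals outside $B$ send $\xi$. This schedule is fixed in advance.

The terminals in $A$ know which copies call for $\xi$, and assign them in increasing order to the uses reserved for $\xi$. The senders transmit the symbols of the assigned copy, or a fixed symbol if no copy is assigned. All terminals in $A$ see the outputs. By the law of large numbers, the probability that the reserved uses are too few vanishes. We count this event as a failure.

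{\it Announcements.} If step $j$ is an announcement by $i$, then $i$ computes an index of the $N$ values of $Z_j$, of rate $H(Z_j\mid Z^{j-1})+\delta$. In step $J+1$, each $i\in B$ computes an index of its $N$ strings $M_i$, of rate $b_i+\delta$. Any terminal in $A$ that receives these indices can decode them, since it has the required side information.

{\it Delivery.} A frame contains each step at most once. So, for large $N$, each sender produces at most
\begin{align*}
d=\lceil N(q+(J+2)\delta)\rceil
\end{align*}
bits in a frame. At the end of the frame these bits are delivered by one use of a plain code of rate $R$ and length $\lceil d/R\rceil$. Each sender first extends its bits with zeros to the message length of this code, and adds modulo $2$ a fresh uniform pad from the common randomness. The messages of the code are then uniform and independent, so its error probability vanishes. Every terminal in $A$ decodes, removes the pads, and obtains all the indices of the frame. This maintains the stated property.

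After the last frame, every terminal in $A$ knows all the messages with probability tending to $1$. Some fixed value of the common randomness has error probability no larger than the average. Fixing it gives a plain code that carries $LN\ell$ bits per sender in at most
\begin{align*}
(L+J)N\Big[n(1+\delta|\Xi|)+\frac{q+(J+2)\delta}{R}\Big]+O(1)
\end{align*}
channel uses. Letting $N\to\infty$, and then $L\to\infty$, $\delta\to0$ and $R\to R_p^*(A)$, we get
\begin{align*}
R_p^*(A)\ge\frac{\ell}{n+q/R_p^*(A)}.
\end{align*}
Thus $nR_p^*(A)+q\ge\ell=n\rho+q$, as required.
\end{proof}

\begin{corollary*}
For every MAC and every $A$, $R_p^*(A)=R_f^*(A)$.
\end{corollary*}

\begin{proof}
If some $i\in B$ is not effective, then $(M_a,Y^n)$ is independent of $M_i$ for $a\ne i$, and both rates are zero. Otherwise, note that a feedback code with $\ell$-bit messages and error probability $\ep_n$ is an assisted scheme with $e_i=0$ and $b_i\le\ep_n\ell+1$. Apply Theorem \ref{t.announce} and let $n\to\infty$.
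\end{proof}

\section{Upper Bound}\label{s.upper}

We prove that $C(A)\le R_f^*(A)$ for a MAC. By Lemma \ref{l.input}, we may assume that every $i\in B$ is effective.

Take any protocol and any $K$ satisfying \eqref{e.rec}. Set $M_i=U_i$ for $i\in B$, and $S=(U_v)_{v\notin B}$. Keep as steps the transmissions and the public messages of the terminals in $B$. By induction, each message of a terminal outside $B$ is a function of $S$ and of the outcomes of the steps kept before it. Hence $Z^{j-1}$ determines all the communication that precedes step $j$. It follows that we have an assisted scheme, and that $e_i\le c_i$.

For every $a\in A$, the pair $(M_a,Z^J)$ determines $(T_a,\bF)$ and therefore $K_a$. So
\begin{align*}
b_i\le\max_{a\in A}H(U_i\mid K_a,\bF)\le H(U_i\mid K,\bF)+\nu.
\end{align*}
By \eqref{e.input}, $\ell-e_i-b_i\ge H(K\mid\bF)-2\nu$ for every $i\in B$. Theorem \ref{t.announce} now gives
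\begin{align*}
H(K\mid\bF)-2\nu\le nR_f^*(A),
\end{align*}
and the bound follows from \eqref{e.limit}. \qed

\section{Lower Bounds}\label{s.lower}

\subsection{Proof of $\CSI(A)\ge R_f^*(A)$ for a MAC}

By the corollary to Theorem \ref{t.announce}, it suffices to convert plain codes into keys. Take a plain code of length $n$ with $\ell$-bit messages and error probability $\ep_n$, and put
\begin{align*}
h=\max_{i\in B}H(Y^n\mid M_i).
\end{align*}
Execute its $n$ transmissions in staggered form, with the messages serving as local randomization. The local rvs of the terminals outside $B$ are constant. Since the input terminals outside $B$ send fixed sequences, only the terminals in $B$ need feedback.

Consider a frame of the ideal run, and let $E\subseteq\{1,\ldots,n\}$ be the set of steps performed in it. Group together the first copies of the batches active in the frame, then their second copies, and so on. This gives $N$ i.i.d.\ groups. The copies in a group are independent. So the entropy of the new outputs of a group, given the messages of terminal $i$ and the earlier outputs in that group, is
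\begin{align*}
\sum_{t\in E}H(Y_t\mid M_i,Y^{t-1})\le H(Y^n\mid M_i)\le h.
\end{align*}
Therefore a single index of $\lceil N(h+\delta)\rceil$ bits, published by terminal $0$ at the end of the frame, lets every $i\in B$ recover all the outputs of the frame. The senders use these as the feedback for the next frame.

We have constructed a protocol with silent inputs, $LNn$ transmissions and
\begin{align*}
p=(L+n-1)\lceil N(h+\delta)\rceil
\end{align*}
bits of communication. Its $T$ consists of all the messages and outputs. Since $H(M_B,Y^n)\ge\ell+H(Y^n\mid M_i)$ for every $i\in B$,
\begin{align*}
H(T)\ge LN(\ell+h)-o(N).
\end{align*}
Every $a\in A$ knows the outputs with probability tending to $1$, so $H(T_0\mid T_a,\bF)=o(N)$. Fano's inequality for the code then gives, for $i\in B$,
\begin{align*}
H(T_i\mid T_a,\bF)\le LN(\ep_n\ell+1)+o(N).
\end{align*}
Apply Lemma \ref{l.extract}, divide by $LN$, and let $N\to\infty$, then $L\to\infty$ and $\delta\to0$. The terms in $h$ cancel, leaving
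\begin{align*}
n\CSI(A)\ge\ell-k(\ep_n\ell+1).
\end{align*}
Letting $n\to\infty$ gives $\CSI(A)\ge R_p^*(A)=R_f^*(A)$. Together with Section \ref{s.upper}, this proves Theorem \ref{t.main}. \qed

\subsection{Proof of $\CSI\ge C$ for several outputs}

Here $A=\cM$. By Lemma \ref{l.input}, we may assume that all the inputs are effective. We again send the communication of the input terminals over the channel, but now we must also account for the secrecy of the protocol that carries it.

Say that $(r,s)$ is {\it attained} if there are protocols with silent inputs, one for each large number $n'$ of transmissions, with the following properties. Here $T'$ denotes the observations in the protocol and $p'$ the number of public bits.
\begin{itemize}
\item The local rv of each input terminal is a uniform string of at least $rn'-o(n')$ bits.
\item $T'$ has $O(n')$ bits, and every terminal recovers it with probability tending to $1$.
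\item $H(T')-p'\ge sn'-o(n')$.
\end{itemize}
Let $\Gamma$ be the closure of the set of attained pairs. By Lemma \ref{l.extract} and Fano's inequality,
\begin{align}
\CSI\ge s\quad\text{for all }(r,s)\in\Gamma.
\label{e.gamma}
\end{align}
Some pair $(r_0,s_0)$ with $r_0>0$ is attained, possibly with $s_0<0$. To see this, let the senders take turns sending messages at a positive rate, and let all the outputs be published.

Now fix an arbitrary protocol with $J$ steps and $n$ transmissions, and a $K$ satisfying \eqref{e.rec}. Define $\rho$ and $q$ by
\begin{align*}
n\rho=H(K\mid\bF)-(m+1)\nu,\qquad q=\ell-n\rho.
\end{align*}
By \eqref{e.limit}, it suffices to show that $\CSI\ge\rho$. We may assume $\rho>0$.

Order the terminals arbitrarily, let $T_{<v}$ denote the observations of those before $v$, and put
\begin{align*}
b_v&=\max_{a\in\cM}H(T_v\mid T_{<v},T_a,\bF)\\
&\le H(T_v\mid T_{<v},K,\bF)+\nu.
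\end{align*}
Since $\bF$ is a function of $T$ and $H(K\mid T)\le\nu$,
\begin{align*}
H(T\mid K,\bF)\le H(T)-H(\bF)-H(K\mid\bF)+\nu.
\end{align*}
Summing the bounds on $b_v$ gives the first of the following inequalities, and \eqref{e.input} gives the second:
\begin{align}
\sum_{v\in\cM}(c_v+b_v)&\le H(T)-n\rho,\label{e.total}\\
c_i+b_i&\le q,\qquad i\in\cI.\label{e.each}
\end{align}
In particular, $0\le q<\ell$.

\begin{lemma}\label{l.step}
If $(r,s)\in\Gamma$ and $r>0$, then $\Gamma$ contains
\begin{align*}
(\hat r,\hat s)=\Big(\frac{\ell}{n+q/r},\ \frac{n\rho+sq/r}{n+q/r}\Big).
\end{align*}
\end{lemma}

\begin{proof}
By continuity, we may assume that $(r,s)$ is attained. Append to the fixed protocol a step $J+1$ in which all the $T_v$ are disclosed, and execute it in staggered form over $L+J$ frames. Transmissions are performed directly. The $N$ values of a message $F_l$ in a batch are replaced by an index of rate $H(F_l\mid F^{l-1})+\delta$. In step $J+1$, terminal $v$ computes an index of $T_v^N$ of rate $b_v+\delta$. These last indices can be decoded successively, in the chosen order, by every terminal.

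The output terminals publish their indices. The indices of an input terminal $i$ in a given frame form a string $g_i$ of predetermined length. By \eqref{e.each}, this length is at most $N(q+(J+2)\delta)$ for large $N$. To deliver these strings, we end the frame by running a {\it carrier}, namely the protocol attaining $(r,s)$ with
\begin{align*}
n'=\lceil N(q+(J+3)\delta)/r\rceil
\end{align*}
transmissions. For large $N$, the local string of $i$ in the carrier is longer than $g_i$. An output terminal first publishes a fresh uniform pad $D_i$ of the same length as $g_i$. Terminal $i$ uses $g_i\oplus D_i$ as the initial part of its local string, and fresh uniform bits for the rest. When the carrier ends, every terminal knows its $T'$ and hence all the $g_i$.

The combined protocol has silent inputs and $LNn+(L+J)n'$ transmissions. Each input terminal holds a uniform string of at least $LN\ell$ bits. Let $\bar T$ denote all the observations, including the pads, and let $\bar p$ be the number of public bits.

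In the ideal run, the $LN$ copies of $T$ are independent and do not depend on the pads. Given these copies, the strings $g_i\oplus D_i$ are uniform and independent. So the $L+J$ carriers have their prescribed laws, and are independent of each other and of the copies. In particular, all the decoding errors have vanishing probability. Moreover, $\bar T$ is in one-to-one correspondence with the list of the copies of $T$ and $T'$, because this list determines both $g_i$ and $g_i\oplus D_i$. Thus every terminal recovers $\bar T$, and in the actual run
\begin{align*}
H(\bar T)=LN\,H(T)+(L+J)H(T')+o(N).
\end{align*}
Each index bit costs one public bit, either directly or as a bit of a pad. By \eqref{e.total},
\begin{align*}
\bar p\le{}&LN\big[H(T)-n\rho+(J+m)\delta\big]\\
&+(L+J)p'+O(1).
\end{align*}
Subtracting,
\begin{align*}
H(\bar T)-\bar p\ge{}&LN\big[n\rho-(J+m)\delta\big]\\
&+(L+J)sn'-o(N).
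\end{align*}
Divide by the number of transmissions and let $N\to\infty$. This gives an attained pair, which tends to $(\hat r,\hat s)$ as $L\to\infty$ and $\delta\to0$.
\end{proof}

The pair in Lemma \ref{l.step} satisfies $0<\hat r\le\ell/n$ and
\begin{align*}
\frac{\rho-\hat s}{\hat r}=\frac q\ell\cdot\frac{\rho-s}{r}.
\end{align*}
Iterate the lemma starting from $(r_0,s_0)$. Since $q/\ell<1$, we obtain pairs $(r_j,s_j)\in\Gamma$ with $s_j\to\rho$. By \eqref{e.gamma}, $\CSI\ge\rho$. This proves Theorem \ref{t.multi}. \qed

\section{Discussion}\label{s.discussion}

The converse in \cite{TW13} rests on an inequality that holds for the interactive communication of arbitrary terminals. Ours rests on \eqref{e.ci}, which is special to the input terminals. Such a terminal observes nothing in private except its own randomness, so each bit that it publishes reveals a bit of that randomness. In the feedback code that we construct, the randomness is the message. Thus each announced bit, which has to be carried over the channel, also delivers one bit of message.

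Theorem \ref{t.announce} has a consequence that does not involve secrecy. Suppose that all the inputs of a MAC are effective. Add a noiseless link of $c$ bits per channel use from each sender to the receiver, with its output also fed back to all the senders. A code for the enlarged channel is an assisted scheme with $e_i\le nc$. Hence the links raise $R_f^*$ by exactly $c$, and the cooperation that they permit brings no further gain. This is a property of edge removal type; see \cite{KK} for such properties.

Three questions remain open. First, we do not give a single-letter formula for $C$ in general. By Theorem \ref{t.main}, finding one is the same problem as finding one for $R_f^*$, and every bound on either quantity now applies to the other. Second, our upper bound is a weak converse. The simulation in Section \ref{s.announce} uses many copies of the protocol and does not preserve a fixed error probability. Third, Theorem \ref{t.multi} requires $A=\cM$. With several outputs, a helper may need a message of an input terminal that it cannot recover from the carrier, and we do not know whether silent inputs are then optimal.

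\end{document}
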